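\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\C}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\Was}{\mathcal W}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\NURS}{\mathrm{NURS}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Sharp Contraction Rates for the No-Underrun Sampler:\\
Finite Orbits, Metropolis Adjustment and Non-Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
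The No-Underrun Sampler (NURS) of Bou-Rabee, Carpenter, Liu and Oberd\"orster is a gradient-free, implementable substitute for Hit-and-Run. Its known contraction rate concerns Gaussian targets and an idealized chain with infinite orbits and no Metropolis filter. We prove contraction for the algorithm as implemented, for every direction distribution and every value of its three tuning parameters. The target may be non-log-concave: given bounds on the Hessian of the potential, a Poincar\'e inequality yields contraction in $\chi^2$-divergence and a log-Sobolev inequality yields contraction in relative entropy. In every Gaussian target, the $\chi^2$-rate is optimal up to a universal constant over the whole parameter range, and a well-tuned NURS attains the Hit-and-Run rate. One-step Wasserstein contraction, in contrast, fails once orbits are capped or the filter is present. For uniform directions, we also remove the lower bound on the Hessian.
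\end{abstract}

\section{Introduction}

Hit-and-Run samples from a distribution $\mu\propto e^{-U}$ on $\R^d$ by drawing a direction $\rho$ from a distribution $\tau$ on the unit sphere and resampling the state from $\mu$ restricted to the resulting line. It needs no gradients and can make global moves, but exact sampling on a line is rarely available. The No-Underrun Sampler (NURS), introduced in \cite{BCLO}, replaces that step by a Metropolis-adjusted shift followed by a draw from a finite lattice. The lattice is grown by doubling, as in slice sampling \cite{Neal} and the No-U-Turn Sampler \cite{HG}.

How much of the speed of Hit-and-Run survives this replacement? We give a rate that accounts for the lattice, the filter, the stopping rule and the cap on the number of doublings, and show that in Gaussian targets it is the true rate up to a universal constant. We first review what is known.

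\paragraph*{Contraction of idealized NURS}
Let $\Was$ be the $L^2$-Wasserstein distance for the norm $|\C^{-1/2}\,\cdot\,|$. For $\mu=\mathcal N(0,\C)$, Theorem~2 of \cite{BCLO} states that
\begin{equation}\label{eq:old}
\Was\bigl(\pi(\theta,\cdot),\pi(\tilde\theta,\cdot)\bigr)\le(1-\lambda)\,|\C^{-1/2}(\theta-\tilde\theta)|,
\qquad
\lambda=\frac12\inf_{|\zeta|=1}\E_{\rho\sim\tau}\Bigl(\zeta\cdot\frac{\C^{-1/2}\rho}{|\C^{-1/2}\rho|}\Bigr)^2 .
\end{equation}
This is the rate found for Hit-and-Run in \cite{BEO}, where it is shown to be ballistic in certain anisotropic targets. However, the kernel $\pi$ in \eqref{eq:old} uses an infinite lattice and omits the Metropolis filter. It cannot be implemented, and in general it does not preserve $\mu$: for $d=1$, its output is uniform modulo the lattice spacing. The adjusted chain and general targets are left open in \cite{BCLO}. The mixing bound for a discrete analogue of NURS in \cite{BW} also suppresses the stopping rule.

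\paragraph*{Exact sampling along lines}
If $mI_d\preceq\nabla^2U\preceq LI_d$, Hit-and-Run with uniform directions and the random-scan Gibbs sampler contract relative entropy at rate $m/(Ld)$, by a theorem of Ascolani, Lavenant and Zanella \cite{ALZ}. L\"orler and Oberd\"orster \cite{LO} recently obtained spectral gaps for Hit-and-Run beyond log-concavity. Their bound recovers the rate of \cite{ALZ} in $L^2$, can depend on an average curvature in place of the largest one, and extends to the Gibbs sampler at the cost of a factor $d$. See also \cite{GDK} for the Gibbs sampler under functional inequalities and \cite{KV} for convex bodies. These results concern exact conditional updates.

\paragraph*{Implementable updates}
Spectral gaps are known for Random Walk Metropolis under isoperimetry \cite{ALPW}, and for hybrid schemes through comparison with their exact counterparts \cite{Qin,SZ}. Such a comparison rests on the inexact update mixing well on whole lines. We cannot assume this. The restriction of a non-convex potential to a line may have many wells, and the stopping rule of NURS can confine the orbit to one of them.

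\paragraph*{Contributions}
Theorem~\ref{thm:main} proves contraction of NURS in $\chi^2$-divergence and in relative entropy, for arbitrary direction distributions and tuning parameters, without convexity. For a well-tuned sampler in a Gaussian target, the rate is a universal multiple of $\lambda$ in \eqref{eq:old}. The same holds, including the ballistic cases, whenever $\nabla^2U$ is comparable to $\C^{-1}$. Exponential convergence in $\Was$ follows.

Theorem~\ref{thm:sharp} gives a matching upper bound in every Gaussian target, for all parameters. Proposition~\ref{prop:no} shows that \eqref{eq:old} itself is false for capped orbits and for the adjusted chain, so a different notion of contraction is necessary. Theorem~\ref{thm:unif} shows that for uniform directions an upper bound on the Hessian suffices.

The method also improves the results above for exact updates (Corollary~\ref{cor:HR}). It extends the entropy contraction of \cite{ALZ} to arbitrary direction distributions and to log-Sobolev targets, and it treats the Gibbs sampler beyond log-concavity without losing a factor $d$.

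\paragraph*{Organization of paper}
Section~\ref{sec:nurs} recalls the algorithm. Section~\ref{sec:main} states the main theorem and reduces it to two lemmas, proved in Sections~\ref{sec:line} and~\ref{sec:transport}. Section~\ref{sec:sharp} treats sharpness and Section~\ref{sec:unif} uniform directions. Section~\ref{sec:outlook} lists what remains open. Throughout, $c$, $C$ and the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are positive and universal. We do not optimize them.

\section{The No-Underrun Sampler}\label{sec:nurs}

Let $\mu\propto e^{-U}$ be a probability measure with $U\in C^2(\R^d)$. We use the same letter for its normalized density. Fix a lattice spacing $h>0$, a threshold $\epsilon\ge0$ and a cap $M\in\{0,1,\dots,\infty\}$. A \emph{string} is a finite set $\calO$ of consecutive points of a lattice $\theta+h\Z\rho$. It \emph{stops} if its endpoints satisfy the No-Underrun condition
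\begin{equation}\label{eq:stop}
\max\bigl(\mu(\theta^{\rm left}),\mu(\theta^{\rm right})\bigr)\le\epsilon h\sum_{\vartheta\in\calO}\mu(\vartheta).
\end{equation}

\begin{algorithm}[ht]
\caption{No-Underrun Sampler \cite{BCLO}: $\ \theta'\sim\pi_\NURS(\theta,\cdot)$}
\begin{description}
\item[Hit Step:] Draw $\rho\sim\tau$.
\item[Run Step:]\mbox{}
\begin{enumerate}
\item Draw $s\sim\Unif([-h/2,h/2))$. Replace $\theta$ by $\theta+s\rho$ with probability $1\wedge\frac{\mu(\theta+s\rho)}{\mu(\theta)}$.
\item Set $\calO=\{\theta\}$ and repeat the following at most $M$ times. Let $\calO^{\rm ext}$ be the adjacent string of the same size, on a side chosen by a fair coin. Exit if $\calO^{\rm ext}$, or a string obtained from it by repeated halving, stops. Otherwise add $\calO^{\rm ext}$ to $\calO$, and exit if the new $\calO$ stops.
\item Return $\theta'\in\calO$ with probability proportional to $\mu(\theta')$.
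\end{enumerate}
\end{description}
\end{algorithm}

We write $\pi_\rho$ for the kernel of the Run Step, so that $\pi_\NURS=\E_\rho\pi_\rho$. The case $(\epsilon,M)=(0,\infty)$ is infinite-orbit NURS with adjusted shift; its lattice sums are finite for almost every $\theta$, by Fubini's theorem. The case $M=0$ is the shift alone.

\paragraph*{Orbits as a random partition}
We use the familiar symmetry of doubling \cite{Neal,HG,BCLO} in the following form. The points of a lattice $\Gamma$ are its \emph{blocks of level $0$}. Blocks of level $k+1$ are formed by pairing adjacent blocks of level $k$, in one of the two possible ways, chosen by a fair coin. The law of this \emph{random tiling} involves no base point, and each gap between neighboring points separates two blocks of level $k$ with probability $2^{-k}$. Seen from any $\theta\in\Gamma$, the sides on which its blocks grow are independent fair coins, which we use in step~2.

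\begin{lemma}\label{lem:tiling}
Given the tiling, the orbit of $\theta\in\Gamma$ is the union of the blocks of level at most $M$ that contain $\theta$ and have no proper sub-block that stops. The orbits partition $\Gamma$, and $\pi_\rho$ preserves $\mu$.
\end{lemma}

\begin{proof}
Either all singletons stop or none does. By induction, the procedure therefore passes from level $k<M$ to level $k+1$ exactly when no proper sub-block of the larger block stops. Two points in a common block have the same blocks at all higher levels, so the orbits form a partition. Given the tiling, step~3 resamples from $\mu$ within a cell of this partition. Hence steps~2 and~3 together preserve $\mu$, and so does step~1.
\end{proof}

A product of two reversible kernels need not be reversible, and we use only the invariance of $\mu$.

\section{Entropy Contraction of NURS}\label{sec:main}

Fix a symmetric positive definite matrix $\C$. We consider the Poincar\'e and log-Sobolev inequalities
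\begin{align}
\Var_\mu(F)&\le\int\nabla F\cdot\C\nabla F\,d\mu,\tag{PI}\label{PI}\\
\Ent_\mu(F^2)&\le2\int\nabla F\cdot\C\nabla F\,d\mu,\tag{LSI}\label{LSI}
\end{align}
for bounded Lipschitz $F$. Both hold if $\nabla^2U\succeq\C^{-1}$. Our regularity assumption is that, for some $K\ge1$ and some measurable $L:\Sph\to[0,\infty)$,
\begin{equation}\label{eq:reg}
-K|\C^{-1/2}\rho|^2\ \le\ \rho\cdot\nabla^2U(\theta)\rho\ \le\ L(\rho)\qquad\text{for all }\theta\in\R^d,\ \rho\in\Sph .
\end{equation}
For $W\ge1$, define the \emph{reach} of the sampler by
\[
R_W=\min\bigl(\epsilon^{-1},\,2^MhW^{-1/2}\bigr)\quad\text{if }\epsilon h\le\tfrac18,
\qquad R_W=hW^{-1/2}\quad\text{otherwise.}
\]
The effective step length, the acceptance factor and the rate are
\begin{equation}\label{eq:rate}
\begin{gathered}
\ell(\rho)=\bigl(L(\rho)+K|\C^{-1/2}\rho|^2+R_W^{-2}\bigr)^{-1/2},\qquad
\beta(\rho)=1\wedge\frac{\ell(\rho)}h,\\
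\Lambda_W=\inf_{|\zeta|=1}\E_{\rho\sim\tau}\Bigl[\beta(\rho)\,\ell(\rho)^2\,(\zeta\cdot\C^{-1/2}\rho)^2\Bigr].
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
There is a universal $c>0$ such that, under \eqref{eq:reg}, the following holds for all $\tau$, $h$, $\epsilon$ and $M$.
\begin{enumerate}
\item[(i)] If $\mu$ satisfies \eqref{PI}, then for every probability measure $\nu$,
\[\chi^2(\nu\pi_\NURS\,|\,\mu)\le(1-c\Lambda_1)\,\chi^2(\nu\,|\,\mu).\]
\item[(ii)] If $\mu$ satisfies \eqref{LSI}, then for every $W\ge1$ and every probability measure $\nu\le e^W\mu$,
\[\KL(\nu\pi_\NURS\,|\,\mu)\le(1-c\Lambda_W)\,\KL(\nu\,|\,\mu).\]
If $M=\infty$ and $\epsilon h\le1/8$, then $\Lambda_W=\Lambda_1$ and this holds for every $\nu$.
\end{enumerate}
\end{theorem}

The condition $\nu\le e^W\mu$ is preserved by the chain, so (ii) can be iterated. Some restriction on $\nu$ is necessary when $M<\infty$ (Proposition~\ref{prop:no}). This one is inexpensive: when $\epsilon h\le1/8$, its effect on the rate is offset by $\lceil\frac12\log_2W\rceil$ additional doublings. Since \eqref{LSI} implies Talagrand's inequality $\Was(\nu,\mu)^2\le2\,\KL(\nu|\mu)$ \cite{OV}, we also get
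\[
\Was(\nu\pi_\NURS^n,\mu)\le(1-c\Lambda_W)^{n/2}\sqrt{2\,\KL(\nu|\mu)} .
\]

\paragraph*{The well-tuned regime}
Suppose $-\kappa\C^{-1}\preceq\nabla^2U\preceq\kappa\C^{-1}$ with $\kappa\ge1$. Taking $K=\kappa$ and $L(\rho)=\kappa|\C^{-1/2}\rho|^2$ in \eqref{eq:rate} shows that
\[
h\le\frac1{\sqrt\kappa\,|\C^{-1/2}\rho|}\le R_W\ \text{ for all }\rho
\qquad\Longrightarrow\qquad \Lambda_W\asymp\frac\lambda\kappa ,
\]
with $\lambda$ from \eqref{eq:old}. Gaussian targets have $\kappa=1$. As a second example, let $\C=m^{-1}I_d$ and $\|\nabla^2U\|\le L$ with $L\ge m$, and let $\tau$ be uniform on the sphere or on the coordinate axes. Then $\Lambda_W\asymp m/(Ld)$ as soon as
\[h\le L^{-1/2},\qquad \epsilon\le L^{1/2}/8,\qquad 2^Mh\ge(W/L)^{1/2}.\]
In particular, $\epsilon$ need not lie below the barriers that the target has along lines.

\subsection{Entropy dissipation}

The function $\psi(t,a)=t\log(t/a)-t+a$ is jointly convex and homogeneous of degree one. It satisfies
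\begin{gather}
(\sqrt t-\sqrt a)^2\le\psi(t,a)\le(t-a)^2/a,\label{eq:psi1}\\
\psi(t,a)\le8\psi(t,b)+8(\sqrt a-\sqrt b)^2\quad\text{for }b\le a,\label{eq:psi2}\\
\psi(t,a)\le8\psi\bigl(\tfrac{t+a}2,a\bigr).\label{eq:psi3}
\end{gather}
Both bounds in \eqref{eq:psi1} follow from $\log x\le x-1$. For \eqref{eq:psi2}, use $\psi(t,a)\le\psi(t,b)$ if $t\ge a$, and $\psi(t,a)\le4(\sqrt a-\sqrt t)^2$ if $t<a$. For \eqref{eq:psi3}, compare second derivatives in $t$ if $t\ge a$, and use $\psi(\frac{t+a}2,a)\ge(t-a)^2/(8a)$ if $t<a$.

Let $\nu=f\mu$ be a probability measure with $f$ bounded away from $0$ and $\infty$, and let $Q$ be any Markov kernel. Write $\mu_y$ and $\nu_y$ for the conditional laws of the input of $Q$ given its output $y$, when the input has law $\mu$ and $\nu$ respectively. Then $d\nu_y/d\mu_y=f/\mu_y(f)$. By the chain rule, the \emph{dissipation} of $Q$ is
\begin{equation}\label{eq:D}
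\begin{aligned}
D_{\nu,\mu}(Q):=\KL(\nu|\mu)-\KL(\nu Q|\mu Q)
&=\E_{Y\sim\nu Q}\,\KL(\nu_Y|\mu_Y)\\
&=\min_{g>0}\iint\psi\bigl(f(x),g(y)\bigr)\,Q(x,dy)\,\mu(dx),
\end{aligned}
\end{equation}
where the minimizer is $g(y)=\mu_y(f)$. We omit the subscripts when they are $\nu,\mu$.

Let $G_{\rho,\sigma}$ be the kernel $\theta\mapsto\theta+\sigma Z\rho$ with $Z\sim\mathcal N(0,1)$, and let $G_{\rho,\infty}$ be the exact Run Step of Hit-and-Run. For $\sigma<\infty$, the kernel $G_{\rho,\sigma}$ does not preserve $\mu$ and serves only as a benchmark. The first of our two main lemmas says that NURS dissipates as much entropy as this benchmark, up to the acceptance factor.

\begin{lemma}\label{lem:line}
Let $\rho\in\Sph$, $W\ge1$ and $0<\ell\le R_W$. Suppose $|\rho\cdot\nabla^2U\rho|\le\ell^{-2}$ everywhere and $\frac12\le f\le e^W$. Then
\[D(\pi_\rho)\gtrsim(1\wedge\ell/h)\,D(G_{\rho,\sigma})\qquad\text{for }\sigma=10^{-5}\ell .\]
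\end{lemma}

The second adds up the contributions of different directions in a strongly log-concave target.

\begin{lemma}\label{lem:transport}
Let $\beta\in[0,1]$, $q\in(0,\infty)$ and $\sigma\in(0,\infty]$ be measurable functions of $\rho$. Suppose that, for a matrix $B\succ0$ and a number $t>0$,
\[
\nabla^2U\succeq B,\qquad \rho\cdot\nabla^2U\rho+\sigma^{-2}\le q^{-1},\qquad
N:=\E_\rho[\beta q\,\rho\rho^{\top}]\succeq tB^{-1}.
\]
Then $\E_\rho[\beta\,D(G_{\rho,\sigma})]\ge t\,\KL(\nu|\mu)$.
\end{lemma}

\subsection{Proof of the main theorem}

We remove convexity by conditioning on a noisy observation of the state, as in the proximal sampler \cite{LST,CCSW} and in localization schemes \cite{CE}. We need one known fact, the forward-step estimate of \cite{CCSW}; see also \cite{KO}. If $Q_t(\theta,\cdot)=\mathcal N(\theta,t\C)$, then
\begin{equation}\label{eq:heat}
\chi^2(\nu Q_t|\mu Q_t)\le\frac{\chi^2(\nu|\mu)}{1+t}\ \text{ under \eqref{PI}},\qquad
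\KL(\nu Q_t|\mu Q_t)\le\frac{\KL(\nu|\mu)}{1+t}\ \text{ under \eqref{LSI}}.
\end{equation}
It follows by differentiating in $t$, since $\mu Q_t$ satisfies the same functional inequality with $(1+t)\C$ in place of $\C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Lambda_W>0$. Suppose first that $\frac12\le f\le e^W$. Let $Q=Q_{1/(2K)}$, and write $G_\rho=G_{\rho,\sigma}$ with $\sigma=10^{-5}\ell(\rho)$. The conditional law $\mu_y$ associated with $Q$ has potential $U(\theta)+K|\C^{-1/2}(\theta-y)|^2$. Its Hessian is at least $B=K\C^{-1}$, and its second derivative in direction $\rho$ is at most $2\ell(\rho)^{-2}$. With $c_1=(2+10^{10})^{-1}$, Lemma~\ref{lem:transport} thus applies to $\mu_y$ with $q=c_1\ell^2$ and $t=c_1K\Lambda_W$:
\begin{equation}\label{eq:cond}
\E_\rho\bigl[\beta\,D_{\nu_y,\mu_y}(G_\rho)\bigr]\ge c_1K\Lambda_W\,\KL(\nu_y|\mu_y).
\end{equation}
We integrate against $\nu Q(dy)=\mu_y(f)\,\mu Q(dy)$. By \eqref{eq:D} and the homogeneity of $\psi$,
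\[
\int D_{\nu_y,\mu_y}(G_\rho)\,\nu Q(dy)
=\int\Bigl(\min_g\iint\psi(f(x),g(z))\,G_\rho(x,dz)\,\mu_y(dx)\Bigr)\mu Q(dy)\le D(G_\rho),
\]
because one may use the same $g$ for all $y$. The right side of \eqref{eq:cond} integrates to $c_1K\Lambda_WD(Q)$. Convexity of relative entropy and Lemma~\ref{lem:line} now give
\begin{equation}\label{eq:key}
D(\pi_\NURS)\ \ge\ \E_\rho D(\pi_\rho)\ \gtrsim\ \E_\rho[\beta D(G_\rho)]\ \gtrsim\ K\Lambda_W\,D(Q).
\end{equation}

For (ii), \eqref{eq:heat} gives $D(Q)\ge\KL(\nu|\mu)/(3K)$, which proves the claim when $f\ge\frac12$. For general $\nu\le e^W\mu$, apply this to $\bar\nu=(\nu+\mu)/2$. Formula \eqref{eq:D} remains valid for $\nu$, with $g=\mu_y(f)\ge0$ and $\psi(0,0)=0$. Joint convexity of $\psi$ gives $D_{\bar\nu,\mu}\le\frac12D_{\nu,\mu}$, and \eqref{eq:psi3} gives $\KL(\bar\nu|\mu)\ge\frac18\KL(\nu|\mu)$. The claim for $\nu$ follows. If $\Lambda_W$ does not depend on $W$, approximate any $\nu$ of finite relative entropy by $\nu_n\propto(f\wedge n)\mu$. Then $\KL(\nu_n|\mu)\to\KL(\nu|\mu)$, and lower semicontinuity gives the claim.

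For (i), take $W=1$ and $f=1+\delta F$ with $F$ bounded and centered. For every kernel $P$, we have $\KL(\nu P|\mu P)=\frac12\chi^2(\nu P|\mu P)+O(\delta^3)$, and the $\chi^2$-divergence is proportional to $\delta^2$. Letting $\delta\to0$ shows that \eqref{eq:key} holds with $\chi^2$ in place of $\KL$. This extends to all densities in $L^2(\mu)$ by homogeneity and approximation, and \eqref{eq:heat} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:HR}
Assume \eqref{eq:reg}. Hit-and-Run with direction distribution $\tau$ contracts $\chi^2$-divergence under \eqref{PI}, and relative entropy under \eqref{LSI}, at rate
\[
\frac13\inf_{|\zeta|=1}\E_{\rho\sim\tau}\frac{(\zeta\cdot\C^{-1/2}\rho)^2}{L(\rho)+2K|\C^{-1/2}\rho|^2}.
\]
If $\nabla^2U\succeq\C^{-1}$, the rate improves to $\inf_{|\zeta|=1}\E_{\rho\sim\tau}[(\zeta\cdot\C^{-1/2}\rho)^2/L(\rho)]$.
\end{corollary}

\begin{proof}
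For the first claim, repeat the proof above without Lemma~\ref{lem:line}, taking $\beta=1$, $\sigma=\infty$ and $q^{-1}=L(\rho)+2K|\C^{-1/2}\rho|^2$. For the second, apply Lemma~\ref{lem:transport} to $\mu$ itself with $q^{-1}=L(\rho)$. General densities are handled by clipping them to $[1/n,n]$ and normalizing.
\end{proof}

For $\C=m^{-1}I_d$ and $\|\nabla^2U\|\le L$ with $L\ge m$, the first rate is $m/(9Ld)$ for both Hit-and-Run and the Gibbs sampler, and the second is the rate $m/(Ld)$ of \cite{ALZ}. In Gaussian targets the second rate is $2\lambda$, which is a known entropic Brascamp--Lieb inequality \cite{CCE}.

\section{NURS Along a Line}\label{sec:line}

In this section we prove Lemma~\ref{lem:line}, starting with two reductions.

First, we may assume $\epsilon h\le1/8$. Indeed, by data processing, $D(\pi_\rho)$ is at least the dissipation of the shift alone. The shift is NURS with $(\epsilon,M)=(0,0)$, whose reach is $hW^{-1/2}$.

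Second, $\pi_\rho$ and $G_{\rho,\sigma}$ preserve lines parallel to $\rho$. The last expression in \eqref{eq:D} is therefore an integral over these lines. By homogeneity, we may normalize $\mu$ and $f$ on each line. So we take $d=1$, write $p=e^{-V}$ for the target density and $\pi$ for the Run Step. Fix a version of the minimizer $g$ in \eqref{eq:D} with values in $[\inf f,\sup f]$, and set
\[
\Phi(x)=\int\psi\bigl(f(x),g(y)\bigr)\,\pi(x,dy),\qquad\text{so that}\quad D(\pi)=\int\Phi\,p .
\]
By Jensen's inequality, for a probability measure $\omega$ and $\alpha>0$,
\begin{equation}\label{eq:minor}
\pi(x,\cdot)\ge\alpha\,\omega\quad\Longrightarrow\quad\Phi(x)\ge\alpha\,\psi\bigl(f(x),\omega(g)\bigr).
\end{equation}

\subsection{Dissipation on an interval}

For a compact interval $J$, let $J^+$ be the concentric interval of length $200|J|$. Call $J$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $p(y)\le2\max(p(x),p(z))$ for all $x\le y\le z$ in $J^+$;
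\item[(b)] no string contained in $J^+$ stops;
\item[(c)] $|J^+|\le2^Mh$.
\end{enumerate}
Conditions (a) and (b) hold whenever
\begin{equation}\label{eq:flat}
|J^+|^2\sup V''\le1\qquad\text{and}\qquad\epsilon|J^+|\le\tfrac14 .
\end{equation}
Indeed, the first bound gives $V(y)\ge\min(V(x),V(z))-\frac18$, hence (a). By (a), the right side of \eqref{eq:stop} is then at most $2\epsilon(|J^+|+h)\le\frac34$ times the left side.

\begin{lemma}\label{lem:local}
If $J$ is admissible, there is a number $a\in[\inf f,\sup f]$ such that
\[\int_J\psi(f,a)\,p\ \lesssim\ \Bigl(1\vee\frac h{|J|}\Bigr)\int_{J^+}\Phi\,p .\]
\end{lemma}

On a steep slope, essentially only downhill shifts are accepted, so a given point reaches only half of the lattices. We get around this by comparing the point with a few of its downhill translates.

\begin{proof}
By (a), each $x\in J$ has a sign $e=\pm1$ such that $p\ge p(x)/2$ on the part of $J^+$ on side $e$ of $x$. If $y$ and $z$ lie on that side, with $y$ between $x$ and $z$, then (a) also gives
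\begin{equation}\label{eq:down}
p(y)\le2\max(p(x),p(z))\le4p(z).
\end{equation}

\emph{Case $h\ge4|J|$.} Let $x_*$ maximize $p$ on $J$, let $e$ be its sign, and let $I=x_*+e[0,|J|]$. For $x\in J$ and $y\in I$ we have $|x-y|\le h/2$ and $p(y)\ge p(x)/2$. Hence $\pi(x,\cdot)\ge\frac{|J|}{2h}\omega$, where $\omega$ is the result of applying steps~2 and~3 to $\Unif(I)$. Now use \eqref{eq:minor} with $a=\omega(g)$.

\emph{Case $h<4|J|$.} Let $J'$ be the concentric interval of length $17|J|$, which contains the $2h$-neighborhood of $J$. Choose $k$ with $34|J|\le2^kh<68|J|$. Then $k\le M$ by (c), and every block of level $k$ that meets $J'$ lies in $J^+$. For any lattice $\Gamma$, all of $\Gamma\cap J'$ lies in one block of level $k$ with probability at least $1-17|J|/(2^kh)\ge\frac12$. On this event, all points of $\Gamma\cap J'$ have the same orbit, by (b) and Lemma~\ref{lem:tiling}. So there is a probability measure $\omega_\Gamma$ such that steps~2 and~3, started anywhere in $\Gamma\cap J'$, have output law at least $\frac12\omega_\Gamma$.

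Lattices are indexed by the circle $\R/h\Z$. Cut it into six arcs of equal length. For each arc $A$, let $\omega_A$ be the average of $\omega_\Gamma$ over $\Gamma\in A$. Put $a=\max_A\omega_A(g)$.

Fix $x\in J$ with sign $e$, and let $x_j=x+jeh/6$ for $0\le j\le4$. Modulo $h$, the interval $x+e[0,h/2]$ covers two adjacent arcs. Starting with these, label the arcs $A_0,\dots,A_5$ in direction $e$, and put $b_i=\omega_{A_i}(g)$. The interval $x_j+e[0,h/2]$ lies in $J'$ and covers $A_j$ and $A_{j+1}$. By \eqref{eq:down}, a shift from $x_j$ into it is accepted with probability at least $\frac14$. Thus $\pi(x_j,\cdot)\ge\frac16\cdot\frac14\cdot\frac12\,\omega_{A_i}$ for $i\in\{j,j+1\}$, and \eqref{eq:minor} gives
\[\psi(f(x_j),b_i)\le48\,\Phi(x_j),\qquad i\in\{j,j+1\}.\]
By \eqref{eq:psi1}, $(\sqrt{b_j}-\sqrt{b_{j+1}})^2\lesssim\Phi(x_j)$. Since $a=\max_ib_i$, we get $(\sqrt a-\sqrt{b_0})^2\lesssim\sum_j\Phi(x_j)$. Applying \eqref{eq:psi2} with $b=b_0$, and using $p(x)\le2p(x_j)$, yields
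\[\psi(f(x),a)\,p(x)\lesssim\sum_{j=-4}^4(\Phi p)(x+jh/6).\]
Integrate over $x\in J$.
\end{proof}

\subsection{Comparison with Gaussian noise}

For relative entropy, it is not enough to use intervals of a fixed length: on a steep slope, the chain has to travel a distance proportional to $|V'|$. The No-Underrun condition allows exactly this, because a string on a steep slope does not stop.

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Rescale the line so that $\ell=10^4$, keeping $\epsilon h$ fixed. After the reductions above,
\[
|V''|\le10^{-8},\quad\epsilon\le10^{-4},\quad\epsilon h\le\tfrac18,\quad2^Mh\ge10^4\sqrt W,\quad\sup f\le e^{2W}\inf f .
\]
We must show $D(G)\lesssim(1\vee h)D(\pi)$, where $G$ adds Gaussian noise of variance $10^{-2}$.

\emph{Step 1: a cover by admissible intervals.}
The function $r=\min(1+|V'|,\sqrt W)$ is at least $1$ and is $10^{-8}$-Lipschitz. Hence $x\mapsto x+r(x)$ is an increasing bijection of $\R$, and we can define $(x_k)_{k\in\Z}$ by $x_0=0$ and $x_{k+1}=x_k+r_k$, where $r_k=r(x_k)$. Let
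\[J_k=[x_k,x_{k+1}],\qquad I_k=[x_{k-2},x_{k+2}].\]
Then $I_k^+$ lies within distance $500r_k$ of $x_k$.

Each $I_k$ is admissible. Condition (c) holds since $r_k\le\sqrt W$. If $|V'(x_k)|\le1$, then $|I_k^+|\le2000$ and \eqref{eq:flat} holds. Otherwise $r_k\le2|V'(x_k)|$, so on $I_k^+$ the derivative $V'$ has constant sign and $|V'|\ge\frac12$. Then (a) holds by monotonicity. Moreover, the right side of \eqref{eq:stop} is at most $\epsilon h/(1-e^{-h/2})\le\epsilon(h+2)<1$ times the left side, which gives (b).

The intervals $I_k^+$ have bounded overlap. Indeed, if $x\in I_k^+$, then $r_k$ is within a factor $1.01$ of $r(x)$ and $J_k$ lies within $510\,r(x)$ of $x$, which leaves at most $1100$ values of $k$. Lemma~\ref{lem:local} thus provides $a_k\in[\inf f,\sup f]$ such that
\begin{equation}\label{eq:Ek}
E_k:=\int_{I_k}\psi(f,a_k)\,p\qquad\text{satisfies}\qquad\sum_kE_k\lesssim(1\vee h)\,D(\pi).
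\end{equation}

\emph{Step 2: interpolation.}
Let $u$ be linear on each $J_k$ with $u(x_k)=\sqrt{a_k}$. Put
\[a=u^2,\qquad a^*(y)=\sup_xa(x)e^{-8(x-y)^2}.\]
We claim that
\begin{equation}\label{eq:interp}
\int\psi(f,a)\,p+\int(a^*-a)\,p\ \lesssim\ \sum_kE_k .
\end{equation}
On $J_k$, the function $a$ lies between $a_k$ and $a_{k+1}$. So $\psi(f,a)\le\psi(f,a_k)+\psi(f,a_{k+1})$ there, which bounds the first integral.

For the second, let $\Delta_k=|\sqrt{a_{k+1}}-\sqrt{a_k}|$ and $\tilde J_k=I_k\cap I_{k+1}=[x_{k-1},x_{k+2}]$. Then $|u'|\le\Delta_k$ on $J_k$, and by \eqref{eq:psi1},
\begin{equation}\label{eq:Delta}
\Delta_k^2\int_{\tilde J_k}p\le2(E_k+E_{k+1}).
\end{equation}
As $\sup a\le e^{2W}\inf a$, only points with $|x-y|\le\sqrt W/2$ matter in the definition of $a^*(y)$. For such a point, with $z=8(x-y)^2>0$, we have
\[
e^{-z}u(x)^2-u(y)^2\le\frac{(u(x)-u(y))^2}{e^z-1}\le\frac18\Bigl(\frac{u(x)-u(y)}{x-y}\Bigr)^2e^{-z/2},
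\]
by the Cauchy--Schwarz inequality and $z\le2\sinh(z/2)$. The difference quotient is bounded by $\Delta_k$ for some $J_k$ that meets the segment between $x$ and $y$. With $t_k(y)=\operatorname{dist}(y,J_k)$, we conclude that
\begin{equation}\label{eq:astar}
a^*(y)-a(y)\le\sum_k\Delta_k^2\,e^{-4t_k(y)^2}\,\mathbf 1\{t_k(y)\le\sqrt W/2\}.
\end{equation}
Suppose $y\notin\tilde J_k$ and $t=t_k(y)\le\sqrt W/2$. Then $t\ge0.99\,r_k$, so every $x\in J_k$ has $r(x)\le1.1\,t<\sqrt W$. It follows that $|V'(x)|\le1.1\,t$ and $|x-y|\le2.1\,t$, and Taylor's formula gives $p(y)\le e^{3t^2}p(x)$. Since $|J_k|\ge1$, this implies $p(y)\le e^{3t^2}\int_{J_k}p$. The integral of the $k$th term of \eqref{eq:astar} against $p$ is therefore at most $(1+\sqrt\pi)\Delta_k^2\int_{\tilde J_k}p$. Together with \eqref{eq:Delta}, this proves \eqref{eq:interp}.

\emph{Step 3: transport.}
We finish with a duality between transport and sup-convolution, in the spirit of \cite{BGL}. The conditional laws $\mu_y$ associated with $G$ have potentials with second derivative at least $100-10^{-8}\ge32$. Let $Y\sim\nu G$ and, given $Y$, couple $X\sim\nu_Y$ and $X'\sim\mu_Y$ monotonically. Talagrand's inequality for $\mu_Y$ and \eqref{eq:D} give
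\[\E(X-X')^2\le\tfrac1{16}D(G).\]
Here $X\sim\nu$. Let $\eta$ be the law of $X'$. The kernel $y\mapsto\mu_y$ maps $\nu G$ to $\eta$ and $\mu G$ to $\mu$, so $\KL(\eta|\mu)\le\KL(\nu|\mu)-D(G)$. On the other hand, $\psi(d\eta/d\mu,a^*)\ge0$ implies
\[
\KL(\eta|\mu)\ \ge\ \E\log a^*(X')+1-\int a^*p\ \ge\ \E\log a(X)-8\,\E(X-X')^2+1-\int a^*p .
\]
Combining these three estimates,
\[
\tfrac12D(G)\le\int f\log(f/a)\,p-1+\int a^*p=\int\psi(f,a)\,p+\int(a^*-a)\,p .
\]
The lemma follows from \eqref{eq:interp} and \eqref{eq:Ek}.
\end{proof}

\section{Averaging over Directions}\label{sec:transport}

Following \cite{ALZ}, we transport $\nu$ to $\mu$ and move a small part of the way along one direction at a time. The triangular map used there requires a coordinate system, which a general $\tau$ does not provide. We use instead the Brenier map for the metric $N^{-1}$ determined by the sampler. The determinant estimate is akin to those in transport proofs of Brascamp--Lieb inequalities \cite{Barthe}.

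\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Apply the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani} to $\nu$ and the image of $\mu$ under $N^{-1}$. They give a convex $\varphi$ such that $T=N\nabla\varphi$ maps $\nu$ to $\mu$ and, almost everywhere,
\begin{equation}\label{eq:MA}
\nu(\theta)=\mu(T(\theta))\det S(\theta),\qquad S=N^{1/2}\nabla^2\varphi\,N^{1/2},
\end{equation}
with the Hessian in the sense of Alexandrov. As $\nu$ has a positive density, $\varphi$ is finite everywhere and $S\succ0$ almost everywhere. Set
\[
w(\theta)=T(\theta)-\theta,\qquad v_\rho=tq\,\rho\cdot N^{-1}w,\qquad T_\rho(\theta)=\theta+v_\rho(\theta)\rho .
\]
Both $\nu$ and $\mu$ have finite second moments, so $w\in L^2(\nu)$.

By the hypotheses, $\alpha:=tq\,\rho\cdot N^{-1}\rho\le q\,\rho\cdot B\rho\le1$. Since $v_\rho=tq(\partial_\rho\varphi-\rho\cdot N^{-1}\theta)$, the map $T_\rho$ is nondecreasing on lines parallel to $\rho$. With $\xi=N^{-1/2}\rho/|N^{-1/2}\rho|$, its derivative along these lines is $T_\rho'=1-\alpha+\alpha\,\xi\cdot S\xi$ almost everywhere. Using concavity of the logarithm twice,
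\begin{equation}\label{eq:logT}
\log T_\rho'\ \ge\ \alpha\,\xi\cdot(\log S)\xi\ =\ tq\,\rho\cdot N^{-1/2}(\log S)N^{-1/2}\rho .
\end{equation}
Define $F_\rho=\log T_\rho'-v_\rho\,\partial_\rho U-v_\rho^2/(2q)$. We show that
\begin{equation}\label{eq:dual}
D(G_{\rho,\sigma})\ge\int F_\rho\,d\nu .
\end{equation}
The conditional law $\mu_y$ associated with $G_{\rho,\sigma}$ lives on $y+\R\rho$ and has potential $U_y(\theta)=U(\theta)+|\theta-y|^2/(2\sigma^2)$. By Taylor's formula,
\[
F_{\rho,y}(\theta):=F_\rho(\theta)-\sigma^{-2}v_\rho(\theta)\,\rho\cdot(\theta-y)\ \le\ \log T_\rho'(\theta)+U_y(\theta)-U_y(T_\rho(\theta)).
\]
For a nondecreasing map $T_\rho$ of a line and a Borel function $H\ge0$, one has $\int(H\circ T_\rho)\,T_\rho'\le\int H$. Hence $\int e^{F_{\rho,y}}d\mu_y\le1$ for almost every $y$, and the Gibbs variational principle gives $\KL(\nu_y|\mu_y)\ge\int F_{\rho,y}\,d\nu_y$. The same computation with $U$ in place of $U_y$ gives $\int e^{F_\rho}d\mu\le1$. So $\int F_\rho^+d\nu\le\sup f$ uniformly in $\rho$, which justifies the exchanges of integrals below. Averaging over $y\sim\nu G_{\rho,\sigma}$ proves \eqref{eq:dual}, because the term involving $\theta-y$ has mean zero given $\theta$ (and is absent if $\sigma=\infty$).

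Finally, average over $\rho$ at a fixed $\theta$. By \eqref{eq:logT} and the definition of $N$,
\begin{align*}
\E_\rho[\beta F_\rho]
&\ge t\Bigl(\log\det S-\nabla U\cdot w-\frac t2\,w\cdot N^{-1}w\Bigr)\\
&\ge t\Bigl(\log\det S-\nabla U\cdot w-\frac12\,w\cdot Bw\Bigr)
\ \ge\ t\bigl(\log\det S+U-U\circ T\bigr).
\end{align*}
By \eqref{eq:MA}, the last expression equals $t\log f$. Integrate against $\nu$ and use \eqref{eq:dual}.
\end{proof}

\section{Sharpness in Gaussian Targets}\label{sec:sharp}

In this section, $\mu=\mathcal N(0,\C)$, $K=1$ and $L(\rho)=|\C^{-1/2}\rho|^2$. Let $\gamma$ be the largest number such that $\chi^2(\nu\pi_\NURS|\mu)\le(1-\gamma)\chi^2(\nu|\mu)$ for all $\nu$.

\begin{theorem}\label{thm:sharp}
For all $d$, $\C$, $\tau$, $h$, $\epsilon$ and $M$, we have $\gamma\asymp\Lambda_1$.
\end{theorem}

Thus each loss in \eqref{eq:rate} is real: a coarse lattice costs a factor linear in $h$, and a short reach costs a quadratic factor. By linearization, the entropy rate is at most $\gamma$. So Theorem~\ref{thm:main}(ii) is also sharp whenever $\Lambda_W\asymp\Lambda_1$.

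\begin{proof}
By Theorem~\ref{thm:main}, it remains to show $\gamma\lesssim\Lambda_1$. We have $\gamma=1-\|\pi_\NURS\|^2\le2(1-\|\pi_\NURS\|)$, with the operator norm on centered functions in $L^2(\mu)$. For $|\zeta|=1$, the function $F(\theta)=\zeta\cdot\C^{-1/2}\theta$ is centered with norm one. Hence, in stationarity,
\[
\gamma\le\E\bigl(F(\theta')-F(\theta)\bigr)^2=\E_\rho\Bigl[(\zeta\cdot\C^{-1/2}\rho)^2\,\E[(X_2-X_0)^2\,|\,\rho]\Bigr].
\]
Here $X_0$, $X_1$ and $X_2$ are the positions on the line initially, after the shift and after the selection, measured from the mode on that line. Fix $\rho$. Each $X_i$ has the density $p$ of $\mathcal N(0,\sigma^2)$, where $\sigma=|\C^{-1/2}\rho|^{-1}$. It suffices to prove $\E(X_2-X_0)^2\lesssim\beta\ell^2$. Note that $\ell\asymp\sigma\wedge R_1$ and $R_1\ge h$. For $z>0$ and $n\in\{1,2\}$,
\begin{equation}\label{eq:tail}
\E\bigl[(X_2-X_1)^2\,\mathbf 1\{|X_1|\vee|X_2|\ge z\}\bigr]\le8z^{-n}\,\E|X_0|^{2+n}\lesssim\sigma^{2+n}/z^n .
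\end{equation}

If $h\ge\sigma$, then $\beta\ell^2\asymp\sigma^3/h$. The shift satisfies
\[\E(X_1-X_0)^2\le\frac1h\iint(x-y)^2\bigl(p(x)\wedge p(y)\bigr)\,dx\,dy\lesssim\sigma^3/h .\]
Moreover, $X_2\ne X_1$ forces $|X_1|\vee|X_2|\ge h/2$, so \eqref{eq:tail} with $n=1$ settles this case.

If $h<\sigma$, then $\beta\asymp1$ and $\ell\asymp\min(\sigma,2^Mh,1/\bar\epsilon)$, where $\bar\epsilon=\epsilon\wedge\frac1{8h}$. Clearly $\E(X_2-X_0)^2\le4\sigma^2$ and $|X_2-X_0|\le2^Mh$. It remains to prove a bound of order $\bar\epsilon^{-2}$ when $\bar\epsilon\sigma\ge12$. Choose $k$ with $4\le\bar\epsilon\,2^kh<8$ and put $z=\bar\epsilon\sigma^2/16$, so that $2^kh\le z$. If $|X_1|\le z$, the block of level $k$ containing $X_1$ lies in $[-2z,2z]$. On this block, $\log p$ varies by at most $2^kh\cdot2z/\sigma^2\le1$. Since $\epsilon\,2^kh/e>1$, the block stops, and so $|X_2-X_1|\le8/\bar\epsilon$. The event $|X_1|>z$ contributes $O(\bar\epsilon^{-2})$ by \eqref{eq:tail} with $n=2$. Finally, $|X_1-X_0|\le h\le1/\bar\epsilon$.
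\end{proof}

It is observed in \cite{BCLO} that the Metropolis filter obstructs the coupling behind \eqref{eq:old}. In fact, no coupling can work.

\begin{proposition}\label{prop:no}
\begin{enumerate}
\item[(i)] If $M<\infty$, the inequality in \eqref{eq:old} fails for $\pi_\NURS$ with every positive rate. Nor does $\pi_\NURS$ contract relative entropy at a positive rate uniformly over all $\nu$.
\item[(ii)] If $\mu=\mathcal N(0,1)$ and $(\epsilon,M)=(0,\infty)$, then for every $h>0$ the map $\theta\mapsto\pi_\NURS(\theta,\cdot)$ is not Lipschitz in $\Was$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A transition moves by at most $b=2^Mh\|\C^{-1/2}\|$ in the norm $|\C^{-1/2}\cdot|$. It therefore reduces $\Was$ by at most $2b$, however far apart the starting points are. For $\nu=\mathcal N(\theta,\C)$, we have $\KL(\nu|\mu)=\frac12|\C^{-1/2}\theta|^2$, while Talagrand's inequality gives $\KL(\nu\pi_\NURS|\mu)\ge\frac12(|\C^{-1/2}\theta|-b)_+^2$. Let $|\theta|\to\infty$.

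(ii) Let $\omega_x$ be the distribution on $x+h\Z$ with weights proportional to $\mu$, and let $0\le x\le h/4$. From $nh+x$ with $n$ large, negative shifts are accepted, and the acceptance probability of each positive shift tends to zero. So, as $n\to\infty$,
\[\pi_\NURS(nh+x,\cdot)\ \longrightarrow\ \eta_x=\frac12\omega_x+\frac1h\int_{-h/2}^0\omega_{x+s}\,ds .\]
None of the measures $\eta_x$ charges the interval $(h/4,h/2)$. Under $\omega_y$, the index $k$ of the point $y+kh$ has weight proportional to $e^{-k^2h^2/2-ykh}$, so
\[\partial_y\mathbb P(k\le0)=-h\operatorname{Cov}(\mathbf 1\{k\le0\},k)>0 .\]
Hence the mass to the left of $(h/4,h/2)$ is larger under $\eta_x$ than under $\eta_0$ by at least $c_hx$, for some $c_h>0$. Every coupling moves this mass across the interval, so $\Was(\eta_0,\eta_x)\ge\frac h4\sqrt{c_hx}$. By lower semicontinuity of $\Was$, this rules out any Lipschitz bound as $x\downarrow0$.
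\end{proof}

\section{NURS with Uniform Directions}\label{sec:unif}

In this section, $\tau=\Unif(\Sph)$ and $\C=m^{-1}I_d$.

\subsection{Removing the lower bound on the Hessian}

\begin{theorem}\label{thm:unif}
Assume only the upper bound in \eqref{eq:reg}, with $\bar L=\E_\rho L(\rho)<\infty$. Let $\ell=(\bar L+m+R_1^{-2})^{-1/2}$ and $\beta=1\wedge\ell/h$. Under \eqref{PI}, NURS contracts $\chi^2$-divergence at rate $c\beta m\ell^2/d$. Under \eqref{LSI}, it contracts the relative entropy of every $\nu\le e^W\mu$, $W\ge1$, at rate $c\beta\min(m\ell^2/d,\,1/W)$.
\end{theorem}

For example, if $\nabla^2U\preceq A$ with $A\succeq mI_d$, a well-tuned NURS has $\chi^2$-rate at least $c\,m/\operatorname{tr}A$, however negative the curvature is. The proof starts from an overlap estimate of the kind used for Random Walk Metropolis in \cite{ALPW}. In place of a conductance argument, we use it to construct a Lipschitz approximation of $\sqrt f$.

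\begin{proof}
As before, we may assume $\epsilon h\le1/8$ and $\frac12\le f\le e^W$. Put $F=\sqrt f$, $b=10^{-4}\ell$ and $\mathcal D=\beta^{-1}\E_\rho D(\pi_\rho)$, so that $D(\pi_\NURS)\ge\beta\mathcal D$. Call $\rho$ \emph{good} if $L(\rho)\wedge L(-\rho)\le100\bar L$. This has probability at least $0.99$. On a line with good direction, every interval of length $b$ is admissible, by \eqref{eq:flat} and $\ell\le R_1$. Apply Lemma~\ref{lem:local} and \eqref{eq:psi1} to the intervals $[jb/2,jb/2+b]$, $j\in\Z$. Any two points within distance $b/2$ lie in one of them. Thus, for $\xi$ in the symmetric set $\Xi=\{t\rho:\rho\text{ good},\ 0<t\le b/2\}$,
\begin{equation}\label{eq:rw}
\int\bigl(F(\theta+\xi)-F(\theta)\bigr)^2\,\bigl(\mu(\theta)\wedge\mu(\theta+\xi)\bigr)\,d\theta\lesssim\beta^{-1}D(\pi_{\xi/|\xi|}).
\end{equation}

Let $\mathcal N_\theta=\mathcal N(\theta,\sigma^2I_d)$ with $\sigma=b/(20\sqrt d)$. By Markov's inequality, $\mathcal N_0(\Xi)\ge0.98$. Define
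\[
A_\theta=\{y\in\theta+\Xi:\mu(y)\ge\mu(\theta)/2\},\qquad
H(\theta)^2=\int_{A_\theta}\bigl(F(y)-F(\theta)\bigr)^2\,\mathcal N_\theta(dy).
\]
Then $\int H^2d\mu\lesssim\mathcal D$ by \eqref{eq:rw}. For $\xi\in\Xi$, condition (a) puts one of $\theta\pm\xi$ in $A_\theta$, so $\mathcal N_\theta(A_\theta)\ge0.49$.

Suppose $|\theta-\theta'|\le\delta:=\sigma/10$ and, say, $\mu(\theta)\ge\mu(\theta')$. Then $A_\theta\cap(\theta'+\Xi)\subset A_{\theta'}$, and $\mathcal N_\theta$ and $\mathcal N_{\theta'}$ are within $0.05$ in total variation. So $(\mathcal N_\theta\wedge\mathcal N_{\theta'})(A_\theta\cap A_{\theta'})\ge0.49-0.05-0.02>\frac14$. The triangle inequality in $L^2$ of this overlap gives
\begin{equation}\label{eq:close}
|F(\theta)-F(\theta')|\le2H(\theta)+2H(\theta')\qquad\text{whenever }|\theta-\theta'|\le\delta .
\end{equation}
Now set
\[
u_t(\theta)=\sup_{|\theta'-\theta|<t}(F-2H)(\theta'),\qquad u=\frac3\delta\int_{\delta/3}^{2\delta/3}u_t\,dt .
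\]
By \eqref{eq:close}, $|u_t-F|\le2H$ for $0<t\le\delta$. If $s=|\theta-\theta'|<\delta/3$, then $u_{t-s}(\theta)\le u_t(\theta')\le u_{t+s}(\theta)$ for $t\ge\delta/3$. Integrating in $t$ gives $|u(\theta')-u(\theta)|\le12sH(\theta)/\delta$. Hence $u$ is bounded and Lipschitz, with
\begin{equation}\label{eq:K}
\int(F-u)^2d\mu\lesssim\mathcal D,\qquad\int|\nabla u|^2d\mu\lesssim\frac d{\ell^2}\,\mathcal D .
\end{equation}
Under \eqref{PI}, since $m\ell^2\le1$, this gives $\Var_\mu(\sqrt f)\lesssim d\,\mathcal D/(m\ell^2)$. Linearizing at $f=1$ proves the first claim.

For the second, replace $u$ by $|u|$, which preserves \eqref{eq:K}, and let $a=\int u^2d\mu$. By \eqref{LSI} and \eqref{eq:K}, it suffices to show
\[\KL(\nu|\mu)\lesssim\Ent_\mu(u^2)+W\int(F-u)^2d\mu .\]
If $a<\frac14$, the last integral is at least $\frac14$, while $\KL(\nu|\mu)\le W$. If $a\ge\frac14$, we use $\KL(\nu|\mu)\le\int\psi(f,a)\,d\mu$ and $\Ent_\mu(u^2)=\int\psi(u^2,a)\,d\mu$. At points where $|F-u|\le\frac12|F-\sqrt a|$, the number $u^2$ is at least a quarter of the way from $a$ to $f$, so $\psi(f,a)\le64\,\psi(u^2,a)$ by \eqref{eq:psi3}. At all other points, use \eqref{eq:psi1} if $f\le4a$ and $\psi(f,a)\le f\log(f/a)$ if $f>4a$. This gives $\psi(f,a)\lesssim W(F-\sqrt a)^2\le4W(F-u)^2$.
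\end{proof}

\subsection{Starting from a point}

The entropy bounds require a bounded initial density. With uniform directions, the chain produces one by itself.

\begin{lemma}\label{lem:cold}
Suppose $\nabla^2U\preceq h^{-2}I_d$ and $M<\infty$. Let $\theta\in\R^d$, $0<\delta\le\frac12$ and $n=\lceil8\log(2/\delta)\rceil$. Then $\pi_\NURS^n(\theta,\cdot)$ is within $\delta$ in total variation of a probability measure $\nu\le e^W\mu$, where
\[W=\log_+\frac1{h^d\mu(\theta)}+C\bigl(d\log(2d)+n(M+n)\bigr).\]
\end{lemma}

\begin{proof}
Call a transition \emph{regular} if it accepts a shift with $|s|\ge h/4$. As after \eqref{eq:flat}, inequality (a) holds on intervals of length $h$. So all shifts to one side are accepted with probability at least $\frac12$, and a transition from any state is regular with probability at least $\frac18$. On this event, the scalar displacement has modulus at least $h/4$ and sub-probability density at most $1/h$, since it determines $s$. In polar coordinates, the new state thus has sub-probability density at most $(C\sqrt d/h)^d$.

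Let $z=2^{M+2}n/\delta$. The shift divides the value of $\mu$ by more than $z$ with probability at most $1/z$, and the selection does so with probability at most $2^M/z$. Consider the event that there is a first regular transition $j\le n$ and that it ends at a point where $\mu\ge z^{-2n}\mu(\theta)$. It has probability at least $1-\delta$. Restricted to this event with a given $j$, the law at time $j$ is at most $(C\sqrt d/h)^dz^{2n}\mu(\theta)^{-1}\mu$, and later transitions preserve this bound. Sum over $j$ and normalize.
\end{proof}

Under the additional hypotheses of Theorem~\ref{thm:main}(ii), Pinsker's inequality shows that NURS started at $\theta$ is within $2\delta$ of $\mu$ in total variation after $O(\Lambda_W^{-1}\log(W/\delta))$ transitions.

\section{Conclusion \& Outlook}\label{sec:outlook}

With its finite orbits, stopping rule and Metropolis filter, a well-tuned NURS retains the rate previously known for its idealization, up to a universal constant. The guarantee extends to non-log-concave targets, and \eqref{eq:rate} quantifies the cost of any other tuning. Three questions are not settled here.
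\begin{itemize}
\item We have not shown that the dependence of $\Lambda_W$ on $W$ is optimal when the cap $M$ limits the reach.
\item The lower bound in \eqref{eq:reg} is removed only for uniform directions, and Theorem~\ref{thm:unif} does not capture ballistic rates.
\item Neal's funnel, studied in \cite{BCLO}, has unbounded curvature and is not covered. Lemma~\ref{lem:local} is local and may be useful for such targets.
\end{itemize}

\end{document}
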